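\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{\bf A local master action for Kodaira--Spencer gravity\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local, polynomial Batalin--Vilkovisky action with non-degenerate antibracket is constructed for Kodaira--Spencer gravity, with all propagating polyvector fields, on a Calabi--Yau manifold of any dimension $d$. The classical field is a single $(d-1)$-form, whose $(1,1)$ component for $d=3$ carries the local action recently found by Hohm. There is a gauge of de Donder type in which the Feynman graphs equal those of the non-local theory. As a consequence the action is ultraviolet finite on $\C^d$, and every quantization of the Costello--Li theory solves its quantum master equation to all loop orders. Locality comes at the price of extra free modes. For even $d$ a variant of the action has only finitely many of them, while for odd $d\ge3$ a mod~2 obstruction shows that no translation-invariant local action can achieve this.
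\end{abstract}

\tableofcontents

\section{Introduction}

Kodaira--Spencer gravity was proposed by Bershadsky, Cecotti, Ooguri and Vafa (BCOV) to describe the closed strings of the topological B-model \cite{BCOV}. Its kinetic term contains the inverse of the holomorphic differential $\partial$ and is non-local. Costello and Li extended the theory to Calabi--Yau manifolds of any dimension $d$ and bypassed the kinetic term by using a Batalin--Vilkovisky (BV) formalism with a degenerate antibracket \cite{CL}. The propagating part of their theory, known as minimal BCOV theory, has $d$ sectors: the divergence-free polyvectors of rank $w=0,\dots,d-1$. The antibracket pairs rank $w$ with rank $d-1-w$. For $d=5$ this is their proposal for the holomorphic twist of type IIB supergravity \cite{CL3}.

If two different sectors are paired, the degeneracy between them can be removed by writing one of them in terms of a potential \cite{RY}, as is done for the type I theory on fivefolds \cite{KSSV}. The difficulty lies in the sector $w=(d-1)/2$, which is paired with itself. It is excluded in \cite{RY} and has a presymplectic description in \cite{SW}. Hohm recently gave a local action for this sector when $d=3$, together with a BV extension defined on a `folded' part of the Dolbeault bicomplex \cite{Hohm}. His construction is classical and is confined to the Beltrami differential on a threefold.

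In this paper we construct a local master action for all sectors in all dimensions, carry it to the quantum level, and determine when its extra modes can be avoided. The classical field is a complex $(d-1)$-form $e$. Viewing forms as polyvectors by means of the holomorphic volume form, so that $\partial$ becomes the divergence, the action and its gauge transformations are
\be\label{eq:classical}
 S_{\rm cl}=\Tr\Big(-\tfrac12\,A\,\dbar e+\tfrac16\,A^3\Big)\;,\qquad
 \delta e=\dbar\lambda+\dv\bar\lambda-A\dv\lambda\;,\qquad A=\dv e\;,
\ee
with two independent $(d-2)$-forms $\lambda$ and $\bar\lambda$. The cubic functional is not new: Barannikov and Kontsevich used it to express the genus-zero potential \cite{BK}. What has been missing is its completion to a BV theory. We obtain the following results.

First, we give a family of local solutions of the classical master equation, one for each way of folding the $d$ sectors. One member extends \eqref{eq:classical} and is polynomial of order at most $d+2$. Another, for odd $d$, fits on one line, see \eqref{eq:uniform}. The master equation has a short proof, valid for all members at once, which uses only that the image of the period map is Lagrangian. Every member is equivalent to Kodaira--Spencer gravity plus a free field that does not act back on it.

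Second, we find a gauge, built from the K\"ahler identities, in which the propagator of the field strengths is exactly that of Costello and Li. This answers the question raised in \cite{Hohm} about the ultraviolet behavior of the local formulation: it needs no divergent counterterms on $\C^d$, at any loop order. Moreover, each quantization of the Costello--Li theory defines a quantization of the local one.

Third, we prove a doubling theorem. For odd $d\geq3$ no translation-invariant local action has the modes of Kodaira--Spencer gravity up to finitely many, whatever finite set of auxiliary fields is used. For even $d$ such an action exists.

Several ingredients are borrowed. The Lagrangian cone is due to Barannikov \cite{Bar} and underlies \cite{CL}. The device of pulling the interaction back to potentials is from \cite{RY}, and the idea of folding the field space of the interacting theory is from \cite{Hohm}. The folded complexes themselves are those of Bigolin and Schweitzer, see \cite{Schweitzer,Piovani}, and related quadratic actions appear in \cite{KSSTV}. A decoupled extra field is familiar from Sen's action for self-dual forms \cite{Sen}. The algebraic phenomenon behind the doubling theorem was discovered by Balmer and Gille \cite{BG}.

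We proceed as follows. Section~\ref{sec:review} reviews Kodaira--Spencer gravity in any dimension. Section~\ref{sec:local} presents the master action, relates it to the standard theory and gives its explicit forms. Section~\ref{sec:quantum} treats gauge fixing and quantization, and section~\ref{sec:nogo} proves the doubling theorem. We close with some open problems in section~\ref{sec:concl}.

\section{Kodaira--Spencer gravity in any dimension}\label{sec:review}

This section contains known material \cite{Bar,CL}, with proofs included in order to fix all signs. We first introduce the polyvector fields and a symplectic space built from them, and then describe the theory through its period map.

\subsection{Generalities}

Let $X$ be a complex $d$-fold with a nowhere vanishing holomorphic $(d,0)$-form $\omega$. No metric is needed before section~\ref{sec:quantum}. Let $\PV=\bigoplus\PV^{i,j}$ with $\PV^{i,j}=\Omega^{0,j}(\wedge^iT^{1,0})$. In coordinates with $\omega=dz^1\wedge\dots\wedge dz^d$, its elements are functions of $z$, $\bar z$ and the odd generators $\theta_m=\partial/\partial z^m$ and $\eta^{\bar m}=d\bar z^{\bar m}$. We let $\theta_m$ act on forms by contraction and $\eta^{\bar m}$ by multiplication. Then $x\mapsto x\cdot\omega$ is an isomorphism $\PV^{i,j}\cong\Omega^{d-i,j}$, under which the Dolbeault differentials $\dbar$ and $\partial$ correspond to
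\be
 \dbar=\eta^{\bar m}\dbar_{\bar m}\;,\qquad \dv=\partial_m\frac{\partial}{\partial\theta_m}\;.
\ee
The trace $\Tr x=\int_X\omega\wedge(x\cdot\omega)$ is supported on $\PV^{d,d}$ and obeys
\be\label{eq:ibp}
 \Tr(\dbar x\;y)=-(-1)^x\Tr(x\,\dbar y)\;,\qquad \Tr(\dv x\;y)=(-1)^x\Tr(x\dv y)\;.
\ee
Coefficients take values in a Grassmann algebra, and `even' and `odd' refer to the total parity. Functionals are formal power series in the fields. For non-compact $X$, local functionals are taken modulo total derivatives.

Next, we adjoin an even variable $u$ and equip the Laurent series $\PV((u))$ with
\be
 Q=\dbar+D\;,\qquad D=u\dv\;,\qquad \sigma(f,g)=\mathop{\rm Res}_{u=0}\,\Tr\big(f(-u)\,g(u)\big)\;.
\ee
We have $Q^2=0$, and \eqref{eq:ibp} gives
\be\label{eq:sigma}
 \sigma(g,f)=-(-1)^{fg}\sigma(f,g)\;,\qquad \sigma(Qf,g)=-(-1)^f\sigma(f,Qg)\;.
\ee
The second relation holds for $\dbar$ and $D$ separately. It follows that
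\be
 B(f,g):=\sigma(Qf,g)
\ee
is symmetric on even elements and vanishes if either argument is $Q$-closed. We write $f=f_++f_-$ for the split into non-negative and negative powers of $u$, and $\sigma$ vanishes on each of the two parts.

An element of $u^k\PV^{i,j}$ is given the \emph{weight} $w=i+k$. The differential preserves the weight, and $\sigma$ pairs
\be\label{eq:pairs}
 (w,k,j)\quad\longleftrightarrow\quad(d-1-w,\,-1-k,\,d-j)\;.
\ee
The elements of a fixed weight form one copy of the de Rham complex of $X$.

\subsection{Kodaira--Spencer theory and the period map}

The Kodaira--Spencer field is an even $\phi\in\PV[[u]]$, with BRST transformation
\be\label{eq:KS}
 s\phi=Q\phi+\tfrac12\{\phi,\phi\}\;,\qquad \{\phi,\phi\}=\dv(\phi^2)-2\phi\dv\phi\;.
\ee
The odd derivation $s$ anticommutes with $\dbar$ and $\dv$, and the field equation is $s\phi=0$. For $u$-independent $\phi=A$ it says $\dv A=0$ and $\dbar A+\frac12\{A,A\}=0$. Since $\dv$ is of second order, the \emph{period}
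\be
 J=u\big(e^{\phi/u}-1\big)\qquad\text{obeys}\qquad QJ=\big(Q\phi+\tfrac12\{\phi,\phi\}\big)e^{\phi/u}=sJ\;.
\ee
As $J_+=\phi+\mathcal O(\phi^2)$, we can use $\mu=J_+$ as the independent field. Then
\be\label{eq:J}
 J=\mu+N(\mu)\;,\qquad s\mu=\KK(\mu):=(QJ)_+\;,
\ee
where $N=J_-$ is at least quadratic in $\mu$ and contains no derivatives.

\begin{prop}[Lagrangian cone]\label{prop:cone}
Let $I(\mu)=\frac12\sigma(\mu+u,N(\mu))$. Then
\be
 \delta I=\sigma(\delta\mu,N)\;,\qquad B(J,J)=0\;.
\ee
\end{prop}

\begin{proof}
For $f,g\in\PV[[u]]$ we have
\[
 \sigma\big(fe^{\phi/u},ge^{\phi/u}\big)=\mathop{\rm Res}_{u=0}\Tr\Big(f(-u)\,g(u)\,e^{(\phi(u)-\phi(-u))/u}\Big)=0\;,
\]
because the exponent has no pole. Each of $J+u$, $\delta J$ and $QJ$ is of the form $fe^{\phi/u}$. Now $\sigma(\delta J,J+u)=0$ reads $\sigma(\mu+u,\delta N)=\sigma(\delta\mu,N)$, which gives the first claim. The second follows from $\sigma(QJ,J+u)=0$ and $Qu=0$.
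\end{proof}

In terms of $\mu=\sum_k u^k\mu_k$ one finds the interaction of Costello and Li, up to the sign convention for $u$:\footnote{To check this, write $I=\Tr\mathcal I$ with a universal power series $\mathcal I$. Rescaling $u$ shows that each monomial of $\mathcal I$ has $\sum k_r=n-3$ and hence contains $\mu_0$. The vanishing of the $u^0$ term of $(J+u)(-u)\,(J+u)(u)$ is the string equation $\partial\mathcal I/\partial\mu_0+\sum_k\mu_{k+1}\,\partial\mathcal I/\partial\mu_k=\frac12\mu_0^2$. This fixes $\mathcal I$ recursively, and \eqref{eq:I} solves it by Pascal's rule.}
\be\label{eq:I}
 I(\mu)=\sum_{n\ge3}\frac{(-1)^{n-3}}{n!}\sum_{k_1+\dots+k_n=n-3}\frac{(n-3)!}{k_1!\cdots k_n!}\,\Tr(\mu_{k_1}\cdots\mu_{k_n})\;.
\ee

Let $\HH\subset\PV((u))$ be the subspace of weights $0\le w\le d-1$. By \eqref{eq:pairs}, $\sigma$ is non-degenerate on $\HH$. Since $N$ has no component of weight $w\ge d$, the transformation \eqref{eq:J} restricts to $\mu\in\HH_+$. This restriction is minimal BCOV theory. The remaining fields, of weight $w\ge d$, do not propagate, and we will keep them as backgrounds.

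\section{Local action in any dimension}\label{sec:local}

We now turn to the local theory. After defining the folded complexes in the first subsection, we give the master action and prove the master equation in the second. The third subsection compares the result with Kodaira--Spencer theory, and the fourth contains explicit formulas.

\subsection{Folded complexes}

A \emph{fold} is a choice of integers $q_0,\dots,q_{d-1}$ with
\be
 0\le q_w\le d+1\;,\qquad q_w+q_{d-1-w}=d+1\;.
\ee
Let $\HH_>$ and $\HH_<$ be the parts of $\HH$ with $j\ge q_w$ and $j<q_w$, respectively. Together with the split by powers of $u$, this divides $\HH$ into four quadrants:
\be
 \begin{array}{c|cc}
  & k<0 & k\ge0\\ \hline
  j\ge q_w & \HH_{->} & \HH_{+>}\\
  j<q_w & \HH_{-<} & \HH_{+<}
 \end{array}
\ee
The same subscripts denote the projections from $\PV((u))$ onto these spaces. By \eqref{eq:pairs}, $\sigma$ pairs each quadrant with the diagonally opposite one and with no other. The operator $\dbar$ moves up and $D$ moves to the right. Hence $Q$ preserves $\HH_>$, and $Q\HH_{-<}$ has no component in $\HH_{+>}$.

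The BV fields of the local theory are
\be
 \varphi=(a,b)\;,\qquad a=\sum_{k\ge0}u^{-k-1}a_k\in\HH_{-<}\ \ \text{odd}\;,\qquad b=\sum_{k\ge0}u^kb_k\in\HH_{+>}\ \ \text{even}\;.
\ee
These are finitely many differential forms. In weight $w$ they fill the two rectangles $\Omega^{<p,<q}$ and $\Omega^{\ge p,\ge q}$ of the Dolbeault bicomplex, with $p=d-w$ and $q=q_w$. A component in $\PV^{i,j}$ has ghost number $i-j-1$ if it belongs to $a$, and $i-j$ if it belongs to $b$ or $\mu$. Conjugate components of $a$ and $b$ thus have ghost numbers adding up to $-1$, for every $d$.

For an even functional $F$ we define $F_a\in\HH_{+>}$ and $F_b\in\HH_{-<}$ by $\delta F=\sigma(\delta a,F_a)+\sigma(\delta b,F_b)$. The antibracket is the canonical non-degenerate one,
\be
 (F,G)=\sigma(F_a,G_b)+\sigma(G_a,F_b)\;,
\ee
so that an action $S$ generates $sa=-S_b$ and $sb=S_a$. Finally, the \emph{field strength} is
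\be\label{eq:Phi}
 \Phi\varphi=b+A\in\HH_+\;,\qquad A:=(Qa)_+=\dv a_0\in\HH_{+<}\;.
\ee

\subsection{BV master action}

We allow for a background $\beta\in\PV[u]$ that is even and obeys $Q\beta=0$, and we treat it as a formal parameter. It can contain complex structure moduli as well as descendants of any weight.

\begin{prop}[Master equation]\label{prop:master}
For every $d$, every fold and every background $\beta$, the local action
\be\label{eq:S}
 \boxed{\;S=I(\mu)-\sigma\big(b+\tfrac12A,\,Qa\big)\;,\qquad \mu=\beta+b+A\;}
\ee
has ghost number zero and satisfies $(S,S)=0$. It generates
\be\label{eq:BRST}
 sa=\big(Qa-N(\mu)\big)_{-<}\;,\qquad sb=\KK(\mu)_>\;,
\ee
and these imply the Kodaira--Spencer transformation $s\mu=\KK(\mu)$.
\end{prop}

\begin{proof}
The ghost number vanishes because the trace selects $\sum(i-j)=0$. Put $f=Qa$, so that $f_+=A$. From \eqref{eq:sigma} and $Q^2=0$ we have $\sigma(\delta f,f)=0$, which is the same as $\sigma(\delta A,f)=\sigma(A,\delta f)$. With Proposition~\ref{prop:cone} we then get
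\[
 \delta S=\sigma(\delta b+\delta f,N)-\sigma(\delta b,f)-\sigma(b+A,\delta f)\;.
\]
Let $Y$ be the projection to $\HH$ of $b+A+N-f=J-\beta-Qa$. Using $\sigma(\delta b,b+A)=0$ and $\sigma(\delta f,f)=0$, the variation becomes
\be\label{eq:var}
 \delta S=\sigma(\delta b+Q\delta a,\,Y)=\sigma(\delta b,Y)+\sigma(\delta a,QY)\;.
\ee
Thus $S_b=y:=Y_{-<}$ and $S_a=(QY)_{+>}$. Since $(QY)_+=\KK(\mu)$, this gives \eqref{eq:BRST}.

The definition of $A$ says that $Y_{+<}=0$, so that $Y-y\in\HH_>$. A first consequence is $sA=(Qy)_+=(QY)_{+<}$, which completes $s\mu=\KK(\mu)$. A second is $B(Y-y,Y-y)=0$, because $Q$ preserves $\HH_>$ and $\sigma$ vanishes on it. We also have $B(y,y)=0$, because $Qy$ has no component in $\HH_{+>}$. Therefore
\be
 (S,S)=2\,\sigma(QY,y)=2B(Y,y)=B(Y,Y)\;.
\ee
The closed terms $\beta$ and $Qa$ drop out of $B$. The projection to $\HH$ is also immaterial, since it only removes negative weights, and these pair with weights $w\ge d$, which are absent from $J-\beta$. Hence $B(Y,Y)=B(J,J)$, which vanishes by Proposition~\ref{prop:cone}.
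\end{proof}

For $\beta=0$ the Taylor coefficients of $S$ define a cyclic $L_\infty$ algebra by the usual dictionary \cite{JRSW}. Both the $L_\infty$ relations and cyclicity are thereby established, in all arities.

\subsection{Relation to Kodaira--Spencer theory}

Proposition~\ref{prop:master} maps solutions of the local theory to solutions of the Kodaira--Spencer equations. We next determine precisely what the local theory contains in addition.

\begin{prop}[Field content]\label{prop:equiv}
Set $\beta=0$. Consider minimal BCOV theory together with an odd field $c\in\HH_<$, transforming as
\be\label{eq:ext}
 s\mu=\KK(\mu)\;,\qquad sc=\big(Qc-J(\mu)\big)_<\;.
\ee
Then $s^2=0$, and $(a,b)\mapsto(c,\mu)=(a,b+A)$ is a strict $L_\infty$ quasi-isomorphism from the local theory to this system, over every open subset of $X$.
\end{prop}

\begin{proof}
The differential $Q$ descends to $\HH/\HH_>\cong\HH_<$. With $sJ=QJ$ this gives $s^2c=-(Q\,sc)_<-(QJ)_<=0$, and $s^2\mu=-(Q^2J)_+=0$. Now put $v=sc_+=(Qc-\mu)_{+<}$. This expression is linear in the fields and can replace $\mu_<$ as an independent field. We have $sc_+=v$ and $sv=0$, so the locus $c_+=v=0$ is preserved by $s$. This locus is the image of our map, and on it \eqref{eq:ext} reduces to \eqref{eq:BRST}. The map is linear and injective, and the quotient of the linearized complexes is the contractible complex of $(c_+,v)$.
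\end{proof}

The field $c$ thus obeys a linear equation, is sourced by the period, and does not act back on $\mu$. In weight $w$ its complex consists of all forms of antiholomorphic degree below $q_w$. This complex is zero for $q_w=0$ and is the de Rham complex for $q_w=d+1$. In all other cases the Poincar\'e lemma for $\partial$ reduces it locally to the forms of type $(0,j)$, $j<q_w$, with antiholomorphic coefficients. The extra modes are therefore topological or antiholomorphic.

A Kodaira--Spencer solution $\mu$ lifts to \eqref{eq:ext} if and only if $J(\mu)_<$ is exact in $\HH/\HH_>$. For solutions of ghost number zero this always holds locally, since $J$ is then a $d$-form in each weight, while the local cohomology lies in form degrees below $d$. Globally, cohomology classes that admit no potential are supplied through $\beta$.

\subsection{Explicit form of the action}\label{sec:explicit}

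Two folds lead to polynomial actions of a simple form. We set $\beta=0$ in this subsection.

\begin{prop}[Polynomial actions]\label{prop:explicit}
\leavevmode
\begin{enumerate}
\item[(i)] For the diagonal fold $q_w=w+1$, the action \eqref{eq:S} is a BV extension of \eqref{eq:classical}, with $a$ containing $e$ and all ghosts and $b$ containing the antifields. It is a polynomial of order at most $d+2$.
\item[(ii)] For odd $d$ and the uniform fold $q_w=(d+1)/2$, the complete master action is
\be\label{eq:uniform}
 S=\Tr\Big[-\tfrac12A\,\dbar a_0+\tfrac16A^3+\sum_{k=0}^{d-1}(-1)^k\,b_k\Big(\frac{A^{k+2}}{(k+2)!}-\dbar a_k-\dv a_{k+1}\Big)\Big]\;.
\ee
Here $a_k$ has components with $i\ge k+1$ and $j<d/2$, and $b_k$ has components with $i\le d-1-k$ and $j>d/2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u$-independent $\mu=A$ we have $\phi=A$, so that
\[
 N(A)=\sum_{k\ge0}u^{-k-1}\frac{A^{k+2}}{(k+2)!}\;,\qquad I(A)=\tfrac16\Tr A^3\;.
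\]
Moreover $\sigma(A,Qa)=\Tr(A\,\dbar a_0)$, since $\Tr(A\dv a_1)=0$ by \eqref{eq:ibp}.

(i) In weight $w$, the components of $a$ have $i\ge w+1$ and $j\le w$, and so have non-negative ghost number. Those of $b$ have negative ghost number. The ghost number zero part is $e\in\bigoplus_w\PV^{w+1,w}\cong\Omega^{d-1}$. At ghost number one we find $\lambda\in\bigoplus_w\PV^{w+1,w-1}$ in $a_0$ and $\bar\lambda\in\bigoplus_w\PV^{w+2,w}$ in $a_1$, each a general $(d-2)$-form. At $b=0$, the ghost number zero part of $S$ and the transformation of $e$ in \eqref{eq:BRST} are then \eqref{eq:classical}. For the degree bound, note that $b_k$ has $j\ge w+1\ge k+1$. A term of order $n>3$ in \eqref{eq:I} contains at least one $b_k$ with $k\ge1$ and has $\sum k_r=n-3$. Its antiholomorphic degree is thus at least $n-2$, and this cannot exceed $d$.

(ii) Any product of two components of $b$ has antiholomorphic degree above $d$ and vanishes. Hence $I(A+b)=I(A)+\sigma(b,N(A))$ exactly, which gives \eqref{eq:uniform}.
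\end{proof}

For odd $d$ one may keep only the odd weights. Indeed, \eqref{eq:pairs} preserves this set, and if $\phi$ has odd weights then so does $J$. Propositions~\ref{prop:cone}--\ref{prop:explicit} hold for this truncation with the same proofs.

For $d=3$ the truncation leaves $w=1$ with $q_1=2$, which is the folded complex of \cite{Hohm}. In the notation used there, $a_0=\lambda+e$ and $a_1=\chi+\bar\lambda$, while $b_0$ and $b_1$ hold their antifields. The master action is
\be\label{eq:d3}
 S=\Tr\Big[-\tfrac12A\,\dbar a_0+\tfrac16A^3+b_0\big(\tfrac12A^2-\dbar a_0-\dv a_1\big)-b_1\big(\tfrac16A^3-\dbar a_1\big)\Big]\;.
\ee
Its classical part is Hohm's action, up to an overall sign due to conventions. In terms of forms, the gauge transformations read $\delta e=\dbar\lambda+\partial\bar\lambda-\iota_V\partial e$ with $\iota_V\omega=\partial\lambda$. The redefinition $\bar\lambda\to\bar\lambda-\iota_Ve$ turns the last term into the Lie derivative that appears in \cite{Hohm}. For $d=5$ and all weights, \eqref{eq:uniform} is a local action for the theory that \cite{CL3} identifies with twisted type IIB supergravity, including its self-paired sector.

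\section{Quantization}\label{sec:quantum}

In this section $X$ is either flat $\C^d$ or compact with a Ricci-flat K\"ahler metric. We first construct a propagator for an arbitrary fold, and then use it to compare the quantum theory with that of Costello and Li.

\subsection{Gauge fixing}

Let $\Box=\dbar\dbar^*+\dbar^*\dbar$, and let $\Lambda=-u^{-1}g^{m\bar n}\theta_m\,\partial/\partial\eta^{\bar n}$. Up to a constant and the factor $u^{-1}$, this is the contraction of forms with the K\"ahler form. It preserves the weight and lowers both $k$ and $j$ by one. The K\"ahler identities \cite{Huybrechts} say that $\Box$ commutes with $\dbar$, $D$ and $\Lambda$, and that
\be\label{eq:Kahler}
 D\Lambda-\Lambda D=\dbar^*\;,\qquad\text{whence}\qquad D\dbar^*=-\dbar^*D\;,\qquad D\Lambda D=\dbar^*D\;.
\ee
Since $u\Lambda$ is a derivation whose image has zero trace, we also have
\be\label{eq:adj}
 \sigma(\Lambda f,g)=\sigma(f,\Lambda g)\;,\qquad \sigma(\dbar^*f,g)=(-1)^f\sigma(f,\dbar^*g)\;.
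\ee

Let $E$ be the projector onto the two rows adjacent to the fold, $j=q_w-1$ and $j=q_w$. Let $C$ be the projector onto the two columns $k=-1$ and $k=0$. Then $EC$ selects the inner corner of each quadrant. Sources $\psi=(\gamma,\alpha)\in\HH_{-<}\oplus\HH_{+>}$, with $\gamma$ even and $\alpha$ odd, are paired with fields by
\be
 \langle\varphi,\psi\rangle=\sigma(a,\alpha)+\sigma(b,\gamma)\;.
\ee
By \eqref{eq:var}, the free action is $\frac12\langle\varphi,\ell\varphi\rangle$ with
\be
 \ell=\begin{pmatrix}-Q_a&0\\ \dbar DEC&Q\end{pmatrix}\;,\qquad Q_a=\dbar(1-E)+D(1-C)\;.
\ee
The field strength is $\Phi(a,b)=b+DCa$, and $\Phi\ell=Q\Phi$. Its transpose, defined for even $\rho=\sum_ku^{-k-1}\rho_k\in\HH_-$ by $\sigma(\Phi\varphi,\rho)=\langle\varphi,\Phi^t\rho\rangle$, is
\be
 \Phi^t\rho=(\rho_<,\,DC\rho_>)\;.
\ee
We define the gauge-fixing operator to be
\be\label{eq:h}
 h=\begin{pmatrix}-h_a&\Lambda EC\\0&h_b\end{pmatrix}\;,\qquad
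 h_a=\dbar^*+\Lambda\dbar E\;,\qquad h_b=\dbar^*(1-E)-\dbar\Lambda E(1-C)\;.
\ee

\begin{prop}[Propagator]\label{prop:h}
The differential operator $h$ commutes with $\Box$, the form $\langle h\psi_1,\psi_2\rangle$ is symmetric, and
\be\label{eq:hprops}
 \ell h+h\ell=\Box\;,\qquad \Phi h\Phi^t\rho=\dbar^*\dv\rho_0\;.
\ee
\end{prop}

\begin{proof}
The first claim is clear. We write $[\cdot,\cdot]_+$ for anticommutators. On $\HH_{-<}$ we have $E\dbar^*=0$ and $C\Lambda=0$, and the non-vanishing contributions to $[Q_a,h_a]_+$ are
\[
 [\dbar(1-E),\dbar^*]_+=\Box-\dbar^*\dbar E\;,\qquad
 [D(1-C),\Lambda\dbar E]_+=\dbar^*\dbar E-\Lambda\dbar DEC\;.
\]
On $\HH_{+>}$ we have $E\dbar=0$ and $CD=0$, and the non-vanishing contributions to $[Q,h_b]_+$ are
\[
 [\dbar,\dbar^*(1-E)]_+=\Box-\dbar\dbar^*E\;,\qquad
 -[D,\dbar\Lambda E(1-C)]_+=\dbar\dbar^*E-\dbar D\Lambda EC\;.
\]
In both cases the last term is cancelled by the product of the off-diagonal entries of $\ell$ and $h$. The off-diagonal entries of $\ell h+h\ell$ vanish, because $Q_a$ and $h_b$ annihilate the corners, while $h_a$ and $Q$ never map into them. This proves the first relation in \eqref{eq:hprops}.

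For the symmetry, we expand
\[
 \langle h\psi_1,\psi_2\rangle=-\sigma(h_a\gamma_1,\alpha_2)+\sigma(\Lambda EC\alpha_1,\alpha_2)+\sigma(h_b\alpha_1,\gamma_2)\;.
\]
The middle term involves only the corners of $\alpha_1$ and $\alpha_2$, and it is symmetric by \eqref{eq:sigma} and \eqref{eq:adj}. In the last term the factors $1-E$ and $1-C$ of $h_b$ can be omitted, since what they remove lies outside $\HH_{+>}$. Moving the operators over to $\gamma_2$ then turns this term into $-\sigma(h_a\gamma_2,\alpha_1)$, as required.

Finally, $Ch_a=\dbar^*C$, and $DC\rho_>$ lies in the column $k=0$. Thus
\[
 \Phi h\Phi^t\rho=-D\dbar^*C\rho_<+D\Lambda D\,EC\rho_>+\dbar^*D(1-E)C\rho_>\;,
\]
which equals $\dbar^*DC\rho=\dbar^*\dv\rho_0$ by \eqref{eq:Kahler}.
\end{proof}

The propagator is $-h/\Box$. On the field $e$ it is proportional to $\Lambda/\Box$, with no derivatives in the numerator, as for the graviton in de Donder gauge. As usual for such gauges, $h^2$ need not vanish, whereas \cite{Costello} asks for a nilpotent gauge-fixing operator. Nilpotency is not used below, and on compact $X$ it can be restored without changing any graph.\footnote{Let $\tilde h=h\ell h\,\Box^{-1}$, set to zero on harmonic fields. It is symmetric and obeys $\ell\tilde h+\tilde h\ell=\Box$, and $\tilde h^2=0$ because $h^2$ commutes with $\ell$. Away from harmonic fields we have $\tilde h=h-\ell h^2\Box^{-1}$. Each term of $\Phi h^2\Phi^t$ contains one of $(\dbar^*)^2$, $D\dbar^*\Lambda D$ or $D\Lambda\dbar^*D$, all of which vanish by $(\dbar^*)^2=0$ and \eqref{eq:Kahler}. Hence $\Phi\tilde h\Phi^t=\Phi h\Phi^t$.}

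\subsection{Feynman graphs and the quantum master equation}

We use the heat-kernel formalism of \cite{Costello,CL}. Each theory has a BV Laplacian $\Delta_L$ at scale $L>0$ and an operator $\partial_{P(\epsilon,L)}$ that contracts two legs with the regularized propagator. Both are second-order operators with field-independent smooth kernels, so they are fixed by their eigenvalues on exponentials. For the local theory these are, on $e^{\langle\varphi,\psi\rangle}$,
\be\label{eq:symloc}
 \Delta_L:\ \ \sigma\big(\alpha,e^{-L\Box}\gamma\big)\;,\qquad
 \partial_{P(\epsilon,L)}:\ \ -\tfrac12\int_\epsilon^L\!dt\,\big\langle he^{-t\Box}\psi,\psi\big\rangle\;.
\ee
For the Costello--Li theory they are, on $e^{\sigma(\mu,\rho)}$ with $\rho\in u^{-1}\PV[u^{-1}]$,
\be\label{eq:symKS}
 \Delta_L:\ \ \tfrac12\Tr\big(\dv\rho_0\;e^{-L\Box}\rho_0\big)\;,\qquad
 \partial_{P(\epsilon,L)}:\ \ -\tfrac12\int_\epsilon^L\!dt\,\Tr\big(\dbar^*\dv\rho_0\;e^{-t\Box}\rho_0\big)\;.
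\ee
Let $s_0$ be the linear part of $s$. By Proposition~\ref{prop:h}, the local theory obeys the standard relation $[s_0,\partial_{P(\epsilon,L)}]=\Delta_\epsilon-\Delta_L$.

A \emph{quantization} of either theory is a family of functionals $W[L]$, formal in the fields and in $\hbar$, that obey the renormalization group equation and the quantum master equation,
\be\label{eq:QME}
 e^{W[L]/\hbar}=e^{\hbar\partial_{P(\epsilon,L)}}\,e^{W[\epsilon]/\hbar}\;,\qquad (s_0+\hbar\Delta_L)\,e^{W[L]/\hbar}=0\;.
\ee
One also demands that $W[L]$ have an asymptotic expansion in local functionals for small $L$, and that its $\hbar^0$ term tend to the classical interaction as $L\to0$. On $\C^d$ we take external fields and $\beta$ to have compact support.

\begin{prop}[Quantum theory]\label{prop:quantum}
For every fold the following hold.
\begin{enumerate}
\item[(i)] Each regularized Feynman graph of \eqref{eq:S} equals the same graph of the Costello--Li theory with external legs $\mu=\beta+\Phi\varphi$.
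\item[(ii)] If $W[L](\mu)$ is a quantization of the Costello--Li theory, then $W[L](\beta+\Phi\varphi)$ is a quantization of \eqref{eq:S}.
\item[(iii)] On $\C^d$ each graph converges for $\epsilon\to0$, as a distribution in the positions of its vertices. This also holds for the odd-weight truncation, and in particular for \eqref{eq:d3}.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the substitution $\mu=\beta+\Phi\varphi$ in functionals of $\mu$. It commutes with $s_0$ by Proposition~\ref{prop:master}. It turns $e^{\sigma(\mu,\rho)}$ into a constant times $e^{\langle\varphi,\Phi^t\rho\rangle}$. Here $\rho$ may be projected to $\HH_-$, since its components of negative weight do not enter \eqref{eq:symKS}. For $\psi=\Phi^t\rho$ the two propagator eigenvalues agree by \eqref{eq:hprops}. The first expression in \eqref{eq:symloc} becomes
\[
 B\big(\rho_>,e^{-L\Box}\rho_<\big)=\tfrac12B\big(\rho,e^{-L\Box}\rho\big)=\tfrac12\Tr\big(\dv\rho_0\;e^{-L\Box}\rho_0\big)\;,
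\]
because $B$ is symmetric and vanishes on each of $\HH_{->}$ and $\HH_{-<}$. Thus the substitution also commutes with $\Delta_L$ and $\partial_{P(\epsilon,L)}$. Since it maps $I$ to the interaction of \eqref{eq:S}, this proves (i) and shows that \eqref{eq:QME} is preserved. Locality is preserved because $\Phi$ is a differential operator, which proves (ii).

For (iii) we use a theorem of Wang \cite{Wang}: a graph integral on $\C^d$ whose edges carry holomorphic derivatives of the kernel of $\int_\epsilon^L\dbar^*e^{-t\Box}dt$, tested against a compactly supported form, converges for $\epsilon\to0$. By (i), each edge of our graphs carries one holomorphic derivative of this kernel, times a constant tensor, and the vertices \eqref{eq:I} have no derivatives. The truncation only changes the constant tensors, since $h$ preserves the weight.
\end{proof}

Quantizations of the Costello--Li theory have been constructed on elliptic curves \cite{CL} and on $\C^d$ for odd $d$ \cite{CL2}. In these cases, and in particular in six and ten real dimensions, the local action is therefore quantized to all loop orders. Li and Wang have announced a quantization on every compact Calabi--Yau manifold with Ricci-flat metric, with an outline of the proof \cite{LW}. Part (ii) applies to it as well, but none of our proofs relies on it.

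The zero modes, which were partly left aside in \cite{Hohm}, can now be described completely. On compact $X$, the operator $\ell$ annihilates harmonic fields, so by \eqref{eq:hprops} its cohomology consists of all harmonic pairs $(a,b)$. These have $A=0$, and their effective interaction is $W[\infty](\beta+b)$. The zero modes of $a$ are thus flat directions at every loop order. For harmonic $\beta$ and $\varphi=0$ we recover the generating function $W[\infty](\beta)$ of B-model amplitudes as defined in \cite{CL}.

\section{Necessity of the extra modes}\label{sec:nogo}

We finally ask whether a different local action could do without the extra field of Proposition~\ref{prop:equiv}. The answer is already decided by the free theory on $\C^d$, and we assume $d\ge2$. The first subsection makes the question precise, and the second derives the obstruction.

\subsection{Modes of a linear theory}

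We replace $\partial_m$ and $\dbar_{\bar m}$ by momenta $\xi_m$ and $\bar\xi_{\bar m}$, and set
\be
 R=\C[[\xi,\bar\xi]]\;,\qquad O=R/(\bar\xi)=\C[[\xi]]\;.
\ee
A translation-invariant linear theory with finitely many component fields is a $\mathbb Z_2$-graded complex $M$ of finitely generated free $R$-modules. Using power series allows even for infinite derivative expansions. No rotational symmetry is assumed.

We call the $R$-module $H(M)$ the \emph{modes} of the theory. It is unchanged by local field redefinitions and by adding auxiliary fields or trivial pairs. For example, a massless scalar gives $R/(\xi\cdot\bar\xi)$, the Dolbeault complex gives $O$, and the de Rham complex gives $\C$. Two modules \emph{agree up to finitely many modes} if they are joined by a chain of maps with finite-dimensional kernels and cokernels.

We call $M$ \emph{Lagrangian} if its differential comes from a quadratic action and a constant non-degenerate antibracket. The symmetry of the Hessian then identifies $M^\vee=\Hom_R(M,R)$ with $M$, up to signs, a parity shift and the reflection of all momenta.

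Let us compute the modes of $\HH_+$ in weight $w$. The operator $\dbar$ becomes the Koszul differential of $\bar\xi$, whose cohomology lies in $j=d$. What remains is the truncated Koszul complex of $\xi$,
\be\label{eq:koszul}
 O\otimes\wedge^w\C^d\longrightarrow O\otimes\wedge^{w-1}\C^d\longrightarrow\cdots\longrightarrow O\;.
\ee
Its cohomology is the kernel $K_w$ of the first map, with $K_0=O$, plus one copy of $\C$ if $w\ge1$. Thus minimal BCOV theory has the modes $\bigoplus_{w=0}^{d-1}K_w$, up to finitely many.

As a by-product we see that the gauge structure of \eqref{eq:classical} is complete. The modes just found have $j=d$ and $i<d$, while those of $c\in\HH_<$ have $i=0$ by the Koszul complex of $\xi$. All have negative ghost number, and the same argument works over polynomials. By Proposition~\ref{prop:equiv}, $\ell$ is then exact in non-negative ghost number, so that there are no further linearized gauge symmetries or reducibilities.

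\subsection{A mod 2 obstruction}

\begin{prop}[Doubling]\label{prop:nogo}
Let $\mathcal W\subset\{0,\dots,d-1\}$. If a Lagrangian theory has the modes $K=\bigoplus_{w\in\mathcal W}K_w$ up to finitely many, then the number of $w\in\mathcal W$ with $1\le w\le d-2$ is even.
\end{prop}

\begin{proof}
Call a finitely generated $R$-module $V$ admissible if, away from the maximal ideal, it is a locally free $O$-module. This includes $K$ and every module that agrees with it up to finitely many modes. Let $\widehat V$ be the double dual of $V\otimes_RO$ over $O$. The natural map $V\to\widehat V$ has finite-dimensional kernel and cokernel, and we set
\[
 \nu(V)=\dim\ker(V\to\widehat V)+\dim\coker(V\to\widehat V)\pmod 2\;.
\]
Suppose that a map $f:V\to V'$ of admissible modules has finite-dimensional kernel and cokernel. Then $\widehat f$ is a map of reflexive $O$-modules that is invertible in codimension one, as $d\ge2$, and so it is an isomorphism. Additivity of the index gives
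\be\label{eq:index}
 \nu(V)+\nu(V')\equiv\dim\ker f+\dim\coker f\;.
\ee

Write $\mathsf E(V)=\bigoplus_n\Ext^n_R(V,R)$. We use three standard facts \cite{BH}. If $V$ is finite-dimensional, then $\dim\mathsf E(V)=\dim V$. If $V$ is an $O$-module, then $\Ext_R^{d+n}(V,R)\cong\Ext^n_O(V,O)$. Consequently, for admissible $V$ the module $\Ext^n_R(V,R)$ vanishes for $n<d$, is admissible for $n=d$, and is finite-dimensional for $n>d$.

Now let $M$ be the Lagrangian theory and $V=H(M)$, so that $\widehat V\cong\widehat K$. There is a spectral sequence from $\mathsf E(V)$ to $H(M^\vee)$. It converges although $M$ is only $\mathbb Z_2$-graded, because $R$ has a finite injective resolution. Its differentials raise $n$ and hence have finite-dimensional images. By \eqref{eq:index}, each changes $\nu$ by twice the dimension of its image. The limit has a finite-dimensional submodule built from the terms $n>d$, with quotient the term $n=d$. Therefore
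\be\label{eq:step1}
 \nu\big(H(M^\vee)\big)\equiv\nu\big(\mathsf E(V)\big)\;.
\ee

Next, we split $V\to\widehat V$ into two short exact sequences. In each of the associated long exact sequences of $\Ext$, all terms are finite-dimensional except for two adjacent ones. Applying \eqref{eq:index} to them gives
\be\label{eq:step2}
 \nu\big(\mathsf E(V)\big)\equiv\nu(V)+\nu\big(\mathsf E(\widehat V)\big)\equiv\nu(V)+\sum_{n>0}\dim\Ext^n_O(\widehat V,O)\;.
\ee
In the second step we used that $\Hom_O(\widehat V,O)$ is reflexive and so has $\nu=0$. Since $M$ is Lagrangian, the left-hand side of \eqref{eq:step1} equals $\nu(V)$. The sum in \eqref{eq:step2} must therefore be even.

It remains to evaluate this sum. The modules $K_0$ and $K_{d-1}$ are free over $O$ and do not contribute. For $1\le w\le d-2$, the module $K_w$ is the $(w+1)$-st syzygy of $\C$ in the Koszul resolution. In particular it is reflexive, so that $\widehat V\cong K$. For $n>0$ we have $\Ext^n_O(K_w,O)=\Ext_O^{n+w+1}(\C,O)$, which is $\C$ for $n=d-1-w$ and zero otherwise. Each such $w\in\mathcal W$ thus contributes exactly one.
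\end{proof}

For minimal BCOV theory the number in question is $d-2$, and for the Beltrami differential on a threefold it is one. Neither has a Lagrangian description without infinitely many extra modes when $d\ge3$ is odd. The extra modes cannot be made massive either, because $R$ only sees an infinitesimal neighborhood of zero momentum.

Conversely, consider the fold with $q_w=0$ for $w<(d-1)/2$ and $q_w=d+1$ for $w>(d-1)/2$. This amounts to using the potentials of \cite{RY} in half of the sectors at once. For even $d$, the complex $\HH_<$ then consists of $d/2$ de Rham complexes and has finitely many modes. We conclude that, for $d\ge2$,
\begin{quote}
\emph{minimal BCOV theory on $\C^d$ has a translation-invariant local action with the same modes, up to finitely many, if and only if $d$ is even.}
\end{quote}
For odd $d$ the same fold has $q_{(d-1)/2}=(d+1)/2$ and leaves a single antiholomorphic sector. For $d=3$ this sector has two polarizations, and no antiholomorphic sector can have fewer. Indeed, the proof goes through with $O$ replaced by $O\times\C[[\bar\xi]]$. It shows that the antiholomorphic part of $\widehat V$ cannot be free, whereas reflexive modules of rank one over $\C[[\bar\xi]]$ are free.

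Balmer and Gille showed that the natural bilinear form on the middle Koszul syzygy bundle over punctured affine space does not extend across the origin \cite{BG}. Proposition~\ref{prop:nogo} is a variant of this fact in which no relation is assumed between the antibracket of the putative action and that of Kodaira--Spencer theory.

\section{Conclusions and outlook}\label{sec:concl}

We have shown that Kodaira--Spencer gravity, with all its propagating fields and in every dimension, is contained in an ordinary BV theory with a local polynomial action. The action \eqref{eq:S} describes the intersection of two Lagrangian subspaces, the image of the period map and the linear space $\HH_>$. This is the structure expected from Chern--Simons theory on $X$ times an interval, whose relation to Kodaira--Spencer gravity on threefolds was studied in \cite{GS,CMW}. The second Lagrangian accounts for the extra free field, which in odd dimensions cannot be avoided and which in the gauge \eqref{eq:h} drops out of all Feynman graphs.

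Some questions remain open. For the odd-weight truncation, which includes the $(1,1)$-form theory of \cite{Hohm}, we have proved ultraviolet finiteness but not the quantum master equation. Removing the even weights changes the loops, and the known anomaly of the type I theory \cite{CL4} suggests that further fields are needed there. We also do not know the smallest possible number of extra polarizations for odd $d\ge5$. Finally, one could try to replace $\HH_>$ by the complex conjugate of the period cone, so that the extra field interacts too. For $d=3$ we would expect this to give a BV extension of Hitchin's three-form functional.

\end{document}
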